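# The Fino–Vezzoni conjecture for parallel torsion, without symmetrization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zheng proved that a compact complex manifold carrying a Hermitian connection with parallel torsion, a balanced metric and a pluriclosed metric has a parallel Kähler metric. Their proof first averages both metrics using the holonomy group and then maximizes a volume. We show that no averaging is needed. One elementary maximization lemma, applied twice, turns the background metric into a Kähler metric. The two given metrics serve only to guarantee that the maxima exist.

## 1. Introduction

Let $M$ be a compact connected complex manifold of complex dimension $n$. We identify a Hermitian metric with its fundamental form, so a *metric* is a positive definite real $(1,1)$-form $\omega$. It is *balanced* if $d\omega^{n-1}=0$, *pluriclosed* if $\partial\bar\partial\omega=0$, and *Kähler* if $d\omega=0$.

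Fino and Vezzoni [FV] conjectured that if $M$ has a balanced metric and a possibly different pluriclosed metric, then it has a Kähler metric. We give a short proof of the following case.

**Theorem** (Chen–Zheng [CZ, Theorem 1.2]). *Let $(M,J,g)$ be a compact connected Hermitian manifold. Let $D$ be a connection with $Dg=0$ and $DJ=0$ whose torsion $T$ satisfies $DT=0$. If $M$ admits a balanced metric and a pluriclosed metric, then it admits a $D$-parallel Kähler metric.*

**Previous proofs.** Kwong [K] proved the conjecture for compact discrete quotients of complex homogeneous spaces with compact isotropy. Chen and Zheng adapted his method to obtain the Theorem, and theirs is the only proof of it that I know. Both proofs have two stages.

1. *Symmetrization.* The two given metrics are replaced by invariant or parallel ones. In [CZ, §3], a projection onto parallel forms is constructed and shown to commute with $d$. A second operator is constructed by Haar integration over the closure of the holonomy group. The two operators are shown to be equal, so that the projection preserves type and positivity. A parallel balanced metric is then recovered by Michelsohn's $(n-1)$-st root construction [M].
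2. *Maximization.* The volume is maximized over the metrics $\omega_P+(d\beta)^{1,1}$, where $\omega_P$ is the symmetrized pluriclosed metric and $\beta$ is an invariant or parallel $1$-form. Compactness comes from a trace identity for the symmetrized balanced metric. The maximizer is balanced and pluriclosed, hence Kähler by Alexandrov–Ivanov [AI].

**What is new.** We remove the first stage entirely, and no new tool takes its place. This rests on two observations.

- The maximization of the second stage also *produces* a parallel pluriclosed metric. It suffices to start from $g$, move in the directions $*\,i\partial\bar\partial\psi$, and pass from the maximizer $\eta$ to $*\eta^{n-1}$.
- In both maximizations, compactness follows from $L^2$-orthogonality to a metric that need not be parallel. So the given metrics can be used as they are.

The remaining ingredients are known, and are reproved below. That $d$ preserves parallel forms is observed in [CZ]. The variation in Step 2 is Kwong's. Step 3 is the standard proof of the result of [AI]; see also [P]. The Lemma is a form of the maximum-determinant principle, which is familiar from covariance selection [De] and is used in [K, CZ, CC].

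The proof assumes only Stokes' theorem and pointwise linear algebra. Section 4, which is not needed for the Theorem, shows that the same argument proves the Streets–Tian conjecture for parallel torsion.

## 2. Conventions

If $n=1$, the fundamental form $\omega_g$ of $g$ is already parallel and Kähler, so assume $n\ge2$. The Hodge star $*$ is always that of $g$. It maps real $(p,p)$-forms to real $(n-p,n-p)$-forms, and $**=1$ in even degree. Orthogonality and norms of real forms refer to
$$(\alpha,\alpha')=\int_M\alpha\wedge*\alpha'.$$

We use three facts of linear algebra. Let $\omega$ be any metric. At a point, write $\omega=i\sum\lambda_j\,e_j\wedge\bar e_j$ in a $g$-unitary coframe, with all $\lambda_j>0$.

**(a)** *The form $*\omega^{n-1}$ is a metric.* Indeed, it is diagonal in the same coframe, with entries $(n-1)!\prod_{k\ne j}\lambda_k$.

**(b)** *If $\alpha\ge0$ is a $(1,1)$-form that is not identically zero, then $(\alpha,\omega)>0$.* Indeed, the pointwise inner product is $\sum\lambda_j\alpha_{j\bar j}$.

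**(c)** *(Pointwise Hodge–Riemann relation [H, Corollary 1.2.36].)* Let $\gamma$ be a $(p,q)$-form of degree $k\le n$ with $\gamma\wedge\omega^{n-k+1}=0$. Then $i^{p-q}(-1)^{k(k-1)/2}\,\gamma\wedge\bar\gamma\wedge\omega^{n-k}$ is a positive multiple of $\omega^n$ wherever $\gamma\neq0$.

"Parallel" means $D$-parallel. Since $g$ and $J$ are parallel, the wedge product, the star and the decomposition into types preserve parallel forms. So does $d$, because for a parallel $k$-form $\alpha$,
$$d\alpha(X_0,\dots,X_k)=\sum_{a<b}(-1)^{a+b+1}\alpha\big(T(X_a,X_b),X_0,\dots,\widehat X_a,\dots,\widehat X_b,\dots,X_k\big)$$
is a contraction of parallel tensors. Hence $\partial$ and $\bar\partial$ preserve parallel forms too. This is the only use of $DT=0$.

Let $V$ be the space of parallel real $(1,1)$-forms. It is finite-dimensional, since a parallel form is determined by its value at one point.

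## 3. The proof

**Lemma.** *Let $L\subset V$ be a subspace containing no nonzero semipositive form, and let $\omega_0\in V$ be a metric. Then there is a metric $\omega\in\omega_0+L$ with $*\omega^{n-1}\perp L$.*

By (b), the hypothesis on $L$ holds whenever $L$ is orthogonal to some metric, parallel or not.

*Proof.* The closed set $K=\{\omega\in\omega_0+L:\omega\ge0\}$ is bounded. Otherwise there would be $\omega_j\in K$ with $\|\omega_j\|\to\infty$, and a limit point of $\omega_j/\|\omega_j\|$ would be a nonzero semipositive element of $L$.

So some $\omega\in K$ maximizes $\int_M\omega^n$ on $K$. The parallel form $\omega^n$ is a constant multiple of $\omega_g^n$. The constant is positive because $\int_M\omega^n\ge\int_M\omega_0^n>0$. Hence $\omega$ is positive definite.

For $\alpha\in L$ and small $|t|$, we therefore have $\omega+t\alpha\in K$. Differentiating the volume at $t=0$ gives
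$$0=\int_M\alpha\wedge\omega^{n-1}=(\alpha,*\omega^{n-1}).\qquad\blacksquare$$

*Proof of the Theorem.* Let $\sigma$ be a pluriclosed metric and $\rho$ a balanced metric.

**Step 1: a parallel pluriclosed metric.** Let
$$L_1=\{*\,i\partial\bar\partial\psi:\ \psi\text{ a parallel real }(n-2,n-2)\text{-form}\}\subset V.$$
For every metric $\tau$, Stokes' theorem gives
$$(\tau,*\,i\partial\bar\partial\psi)=\int_M\tau\wedge i\partial\bar\partial\psi=\int_M i\partial\bar\partial\tau\wedge\psi.\tag{1}$$
Thus $\sigma\perp L_1$, and the Lemma applies to $L_1$ and $\omega_g$. It gives a parallel metric $\eta$ such that $\omega_1:=*\eta^{n-1}$ is orthogonal to $L_1$. By (a), $\omega_1$ is a parallel metric.

Now take $\tau=\omega_1$ and the parallel form $\psi=*\,i\partial\bar\partial\omega_1$ in (1). This gives $\|i\partial\bar\partial\omega_1\|^2=0$, so $\omega_1$ is pluriclosed.

**Step 2: making it balanced.** Let
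$$L_2=\{(d\beta)^{1,1}:\ \beta\text{ a parallel real }1\text{-form}\}\subset V.$$
For every metric $\tau$, Stokes' theorem gives
$$\big((d\beta)^{1,1},*\tau^{n-1}\big)=\int_M d\beta\wedge\tau^{n-1}=-\int_M d\tau^{n-1}\wedge\beta.\tag{2}$$
Thus the metric $*\rho^{n-1}$ is orthogonal to $L_2$, and the Lemma applies to $L_2$ and $\omega_1$. It gives a parallel metric $\omega\in\omega_1+L_2$ with $*\omega^{n-1}\perp L_2$.

Now take $\tau=\omega$ and the parallel form $\beta=*\,d\omega^{n-1}$ in (2). This gives $\|d\omega^{n-1}\|^2=0$, so $\omega$ is balanced. It is still pluriclosed, because $\partial\bar\partial$ kills every form $(d\beta)^{1,1}=\partial\beta^{0,1}+\bar\partial\beta^{1,0}$.

**Step 3: $\omega$ is Kähler.** For $n=2$, balanced means Kähler. For $n\ge3$, the balanced condition says
$$\partial\omega\wedge\omega^{n-2}=0.$$
Applying $\bar\partial$ and using $\partial\bar\partial\omega=0$ gives
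$$\partial\omega\wedge\bar\partial\omega\wedge\omega^{n-3}=0.$$
By (c) with $\gamma=\partial\omega$, these two equations force $\partial\omega=0$. As $\omega$ is real, $d\omega=0$. So $\omega$ is a parallel Kähler metric. $\blacksquare$

Taking $D$ to be the Bismut connection gives, as in [CZ], the Fino–Vezzoni conjecture for compact Bismut torsion-parallel manifolds.

## 4. A by-product

The metrics $\sigma$ and $\rho$ were used only to check that $L_1$ and $L_2$ contain no nonzero semipositive form. Any other hypothesis that ensures this gives the same conclusion.

A *Hermitian-symplectic form* is a closed real $2$-form whose $(1,1)$-part is a metric. Streets and Tian [ST] asked whether a compact complex manifold with such a form must be Kähler. Cao and Chen [CC] proved this for compact homogeneous quotients, using averaging and a volume bound. Combining their volume bound with Section 3 settles the case of parallel torsion, again without averaging.

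**Corollary.** *Let $(M,J,g)$ be a compact connected Hermitian manifold with a Hermitian connection $D$ such that $DT=0$. If $M$ has a Hermitian-symplectic form $\Omega$, then it has a $D$-parallel Kähler metric.*

*Proof.* Put $\sigma=\Omega^{1,1}$. The $(2,1)$-part of $d\Omega=0$ reads $\partial\sigma=-\bar\partial\Omega^{2,0}$. So $\sigma$ is pluriclosed, and Step 1 applies.

Suppose that $\alpha=(d\beta)^{1,1}\in L_2$ is semipositive. For $t\ge0$, write $\Omega+t\,d\beta=(\sigma+t\alpha)+\gamma+\bar\gamma$ with $\gamma$ of type $(2,0)$. Then
$$(\Omega+t\,d\beta)^n=\sum_{0\le 2k\le n}\frac{n!}{(k!)^2(n-2k)!}\,\gamma^k\wedge\bar\gamma^k\wedge(\sigma+t\alpha)^{n-2k}.$$
Each summand is nonnegative by (c), applied to the $(2k,0)$-form $\gamma^k$. Keeping only $k=0$ and using Stokes' theorem, we get
$$\int_M\Omega^n=\int_M(\Omega+t\,d\beta)^n\ \ge\ \int_M(\sigma+t\alpha)^n\ \ge\ nt\,(\alpha,*\sigma^{n-1})$$
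for all $t\ge0$. By (a) and (b), $\alpha=0$. So the Lemma applies to $L_2$, and Steps 2 and 3 finish the proof. $\blacksquare$
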